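\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\h{{\mathfrak{h}}}
\def\b{{\mathcal{B}}}
\def\C{{\mathbf{C}}}
\def\O{{\mathcal{O}}}
\def\hgt{{\rm ht}}
\def\id{{\rm id}}
\def\qed{\ \rule{3mm}{3mm}}

\title{A note on quantum deformations of Nichols algebras and bracket algebras for Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Nichols algebra of a Weyl group has a flat deformation which contains the quantum cohomology ring and, after completion, the quantum $K$-ring of the flag variety. This holds in every Lie type and has an equivariant version. We also show that the Nichols algebra cannot be replaced by the bracket algebra: the conjecture of Kirillov and Maeno on Dunkl elements fails in type $F_4$ and in types $B_n$, $C_n$ with $n\geq 3$.
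\end{abstract}

\section*{Introduction}
The subject of this paper is the realization of quantum Schubert calculus inside noncommutative algebras attached to a root system. We begin with the earlier work. Fomin and Kirillov \cite{FK} found the cohomology ring of the flag variety of type $A$ inside a quadratic algebra ${\cal E}_n$. Postnikov \cite{Po} proved their conjecture that a deformation of ${\cal E}_n$ contains the quantum cohomology ring. For other Weyl groups $W$, Kirillov and Maeno \cite{KM1} defined a bracket algebra $BE(W)$ and its deformation $qBE(W)$. They conjectured that the Dunkl elements of $BE(W)$ always generate the coinvariant algebra, and stated this and its quantum version as theorems for the classical types and $G_2$.

Bazlov \cite{Ba} embedded the coinvariant algebra in the Nichols algebra $\b$ of $W$. Kirillov and Maeno \cite{KM2} then embedded $QH^*(G/B)$ in a twisted tensor square of $\b$, by means of certain operators $\widetilde{[\alpha]}$. This is the theorem that we improve. The tensor square is much larger than $\b$; for instance, it contains a full matrix algebra of size $|W|$. Models for $K$-theory and for equivariant cohomology were given in \cite{KM3} and \cite{KM4}. Lenart and Maeno \cite{LM} obtained a model for $K_T(G/B)$ in all types, and anticipated a quantization which would give the quantum $K$-ring. Apart from type $A$ (see \cite{KM3}), we have not found one in the literature. It is now known that for $n\geq 6$ the algebra ${\cal E}_n$ is infinite dimensional \cite{AAH,Zh} and differs from $\b$ \cite{Zh}. So even in type $A$, a deformation of $\b$ is not described by its quadratic relations.

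Let $G$ be a simply connected simple complex group of rank $n$, with Borel subgroup $B$ and maximal torus $T$. We write $\h$, $P$, $\Delta\supset\Delta_+$ for the Cartan subalgebra, the weight lattice and the (positive) roots, and $\alpha_i$, $\varpi_i$ for the simple roots and fundamental weights. Put $R=\C[q]=\C[q^{\alpha_1^\vee},\ldots,q^{\alpha_n^\vee}]$, with generators of degree $2$. All rings have complex coefficients. Our results are as follows.
\smallskip\\
{\bf Theorem.} Let $\b^q$ be the $R$-algebra generated by the operators $\widetilde{[\alpha]}$.\\
(1) $\b^q$ is a flat deformation of one copy of $\b$: it is a free graded $R$-module, and $\b^q/(q)\cong\b$.\\
(2) $\b^q$ contains $QH^*(G/B)$, and $\C[[q]]\otimes_R\b^q$ contains $QK(G/B)$. The crossed products of $\b^q$ with the equivariant parameters contain the $G$-equivariant versions of these rings.\\
(3) In types $B_n$, $C_n$ $(n\geq 3)$ and $F_4$, the Dunkl elements generate an infinite dimensional subalgebra of $BE(W)$, and they do not generate $QH^*(G/B)$ in $qBE(W)$.
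\medskip

Part (3) disproves \cite[Conjecture 5.1]{KM1}. It also contradicts \cite[Theorems 5.1 and 7.2]{KM1} in types $B_n$ and $C_n$ for $n\geq3$. In the simply-laced case we prove that $qBE(W)$ is flat and that the quantum form of the conjecture is equivalent to the classical one, and we give an independent proof for $A_n$ and $D_n$. We do not decide the conjecture for $E_6$, $E_7$, $E_8$.

\section{Preliminaries}
Let $V$ be spanned by symbols $[\alpha]$, $\alpha\in\Delta$, with $[-\alpha]=-[\alpha]$. The group $W$ acts by $w[\alpha]=[w\alpha]$, and $[\alpha]$ has $W$-degree $s_\alpha$. The tensor algebra $T(V)$ is a braided Hopf algebra. Its coproduct $\triangle u=\sum u_{(1)}\otimes u_{(2)}$ is multiplicative for the rule $(1\otimes[\alpha])(u\otimes1)=s_\alpha(u)\otimes[\alpha]$, so that
\begin{equation}\label{cop}
\triangle([\alpha]u)=\sum\, [\alpha]u_{(1)}\otimes u_{(2)}+s_\alpha(u_{(1)})\otimes[\alpha]u_{(2)} .
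\end{equation}
The Nichols algebra is $\b=T(V)/I$, where $I$ is the sum of the kernels of the braided symmetrizers. The elements of $I$ of degree two are primitive. We put $\delta_{\alpha,\beta}=\pm1$ if $\beta=\pm\alpha$, and $\delta_{\alpha,\beta}=0$ otherwise.

We use the following facts from \cite{Ba}. There are operators $\bar D_\alpha$ on $\b$ with
\[ \bar D_\alpha[\beta]=\delta_{\alpha,\beta},\qquad \bar D_\alpha(xy)=\bar D_\alpha(x)y+s_\alpha(x)\bar D_\alpha(y), \]
and their common kernel is $\C$. The $\bar D_{\alpha_i}$ satisfy the nilCoxeter relations, so $\bar D_w$ is defined for $w\in W$. The Dunkl elements
\[ \theta_\lambda=\sum_{\alpha\in\Delta_+}\langle\lambda,\alpha^\vee\rangle[\alpha],\qquad\lambda\in\h^*, \]
commute in $\b$ and satisfy $w\theta_\lambda=\theta_{w\lambda}$.

\begin{dfn}
A cover of $\b$ is a quotient $H=T(V)/J$, where $J\subset I$ is a $W$-stable biideal which is homogeneous for the degree and for the $W$-degree.
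\end{dfn}
On a cover, let $D_\alpha$ be the coproduct followed by taking the coefficient of $[\alpha]$ in the second factor. By (\ref{cop}),
\begin{equation}\label{der}
D_\alpha([\beta]h)=[\beta]D_\alpha(h)+\delta_{\alpha,\beta}\,s_\alpha(h).
\end{equation}

Let $M$ be the free $R$-module with basis $\sigma_w$, $w\in W$. The quantum Bruhat operators \cite{BFP} are given for $\alpha\in\Delta_+$ by $b_{-\alpha}=-b_\alpha$ and
\[ b_\alpha\sigma_w=\begin{cases}\sigma_{ws_\alpha}&\text{if } l(ws_\alpha)=l(w)+1,\\
q^{\alpha^\vee}\sigma_{ws_\alpha}&\text{if } l(ws_\alpha)=l(w)+1-2\hgt(\alpha^\vee),\\ 0&\text{otherwise.}\end{cases} \]
Recall that $l(s_\alpha)\leq2\hgt(\alpha^\vee)-1$.

\begin{dfn}
For a cover $H$, let $H^q$ be the $R$-algebra generated by the following operators on $H\otimes M$:
\[ X_\alpha(h\otimes\sigma_w)=[w\alpha]h\otimes\sigma_w+h\otimes b_\alpha\sigma_w . \]
\end{dfn}
We view the elements of $H^q$ as $W\times W$ matrices over $R\otimes H$. If $\sigma_w$ is given degree $l(w)$, then $X_\alpha$ has degree one, so $H^q$ is graded. Proposition 1 will show that the notation $\b^q$ agrees with the Introduction.

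Let $\vartheta$ be the highest root, $\alpha_0=-\vartheta$ and $s_i=s_{\alpha_i}$ for $0\leq i\leq n$. Let $R'=R[q^{-1}]$ and $M'=R'\otimes_RM$. The next lemma is a form of the diamond property of the quantum Bruhat graph; the operators come from Peterson's affine nil-Hecke action (cf.\ \cite{LS,LNSSS}).

\begin{lem}
There are $R'$-linear operators $\ell_0,\ldots,\ell_n$ on $M'$ with the following properties.\\
{\rm(1)} $\ell_i\sigma_w\in R'\sigma_{s_iw}$. For $i\geq1$ it equals $\sigma_{s_iw}$ if $l(s_iw)<l(w)$, and $0$ otherwise.\\
{\rm(2)} $(\ell_ib_\alpha-b_\alpha\ell_i)\sigma_w=\delta_{\alpha_i,w\alpha}\,\sigma_w$.\\
{\rm(3)} The vector $\sigma_e$ generates $M'$ under $R'$ and the $\ell_i$.
\end{lem}
{\it Proof.} An element $x=wt_\xi$ of the affine Weyl group $W\ltimes Q^\vee$ acts on affine roots by $x(\beta,k)=(w\beta,k-\langle\beta,\xi\rangle)$. The reflection in $a=(\beta,k)$ is $r_a=s_\beta t_{k\beta^\vee}$. The simple affine roots are $a_0=(\alpha_0,1)$ and $a_i=(\alpha_i,0)$, with reflections $r_i$. Put $\sigma_x=q^\xi\sigma_w$ and $L(x)=l(w)+2\hgt(\xi)$.

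Count each inversion $(\beta,k)$ of $x$ with the sign of $\beta$. For $\beta>0$, the inversions over $\pm\beta$ all have the same sign, and they contribute $\langle\beta,\xi\rangle$, plus $1$ if $w\beta<0$. So the total is $L(x)$, and therefore $L(r_ix)=L(x)\pm1$. Define $\ell_i\sigma_x=\sigma_{r_ix}$ if $L(r_ix)<L(x)$, and $\ell_i\sigma_x=0$ otherwise. Then (1) holds.

If $\xi$ is the negative of the sum of the positive coroots, every inversion of $x=wt_\xi$ has negative sign. Then $L(x)=-l(x)$, and $L$ drops at each step of a reduced word for $x$. This proves (3).

For (2), let $\alpha>0$, $a=(w\alpha,k)$ and $y=r_ax=ws_\alpha t_{\xi+k\alpha^\vee}$. We have
\[ L(y)-L(x)=l(ws_\alpha)-l(w)+2k\,\hgt(\alpha^\vee),\qquad |l(ws_\alpha)-l(w)|<2\hgt(\alpha^\vee). \]
Hence $L(y)>L(x)$ if and only if $a>0$, and $b_\alpha\sigma_x$ is the sum of the $\sigma_y$ over all integers $k$ with $L(y)=L(x)+1$. Both $\ell_ib_\alpha\sigma_x$ and $b_\alpha\ell_i\sigma_x$ are thus sums of vectors $\sigma_{r_iy}$ with $L(r_iy)=L(x)$. Such a vector occurs in the first sum exactly when $a>0$. Since $r_iy=r_{r_ia}r_ix$, it occurs in the second exactly when $r_ia>0$. The two conditions differ only for $a=\pm a_i$, and then $r_iy=x$.\qed

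\begin{lem}
If an element of $H^q$ has the form $1\otimes c$ with $c\in{\rm End}_R(M)$, then $c\in R$.
\end{lem}
{\it Proof.} Consider $\Lambda_i=D_{\alpha_i}\otimes1-s_i\otimes\ell_i$ on $H\otimes M'$. By (\ref{der}), the commutator of $D_{\alpha_i}\otimes 1$ with $X_\alpha$ sends $h\otimes\sigma_w$ to $\delta_{\alpha_i,w\alpha}s_i(h)\otimes\sigma_w$. By Lemma 1 (1) and (2), so does the commutator of $s_i\otimes\ell_i$ with $X_\alpha$. Hence $\Lambda_i$ commutes with $H^q$, and $c$ commutes with all the $\ell_i$. Then $c\sigma_e$ is killed by $\ell_1,\ldots,\ell_n$, so $c\sigma_e=r\sigma_e$ with $r\in R$. Lemma 1 (3) gives $c=r$.\qed
\medskip

We next recall the classical equivariant models. Let $S$ be either ${\rm Sym}(\h^*)$ (the additive case) or $\C[P]$ (the multiplicative case). Let $\epsilon:S\to\C$ be the augmentation. The crossed product $S\rtimes H$ is $S\otimes H$ with the rule $[\alpha]g=s_\alpha(g)[\alpha]$. The subring $S^W$ is central in it.

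In the additive case, assume that the $\theta_\lambda$ commute in $H$. The commutator $[\lambda,\theta_\nu]=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle\langle\nu,\alpha^\vee\rangle\,\alpha[\alpha]$ is symmetric in $\lambda,\nu$. So we have $W$-equivariant homomorphisms
\[ \phi:S\to S\rtimes H,\quad\phi(\lambda)=\lambda+\theta_\lambda,\qquad\mu:S\to H,\quad\mu(\lambda)=\theta_\lambda . \]

In the multiplicative case, let $H=\b$. Consider the alcoves cut out by the hyperplanes $H_{\alpha,k}=\{\langle\,\cdot\,,\alpha^\vee\rangle=k\}$, with reflections $s_{\alpha,k}$ and fundamental alcove $A_\circ$. Let $\Gamma=(A_0,\ldots,A_m)$ be a path of adjacent alcoves whose $j$-th step crosses $H_{\gamma_j,k_j}$ in the direction of $\gamma_j$. Put
\[ h(\Gamma)=(1-[\gamma_m]e^{k_m\gamma_m})\cdots(1-[\gamma_1]e^{k_1\gamma_1}). \]
Then $w(h(\Gamma))=h(w\Gamma)$ and $e^{-\nu}h(\Gamma)e^\nu=h(\Gamma+\nu)$ for $w\in W$, $\nu\in P$. The following is essentially in \cite{Ba,KM4,LM,LP}. We prove it in the form that we need.

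\begin{lem}
Let $H=\b$.\\
{\rm(1)} The element $h(\Gamma)$ depends only on the ends of $\Gamma$; we write it as $h(A_m,A_0)$. The formula $\phi(e^\nu)=e^\nu h(A_\circ+\nu,A_\circ)$ defines a homomorphism $\phi:\C[P]\to\C[P]\rtimes\b$. With $h_w=h(wA_\circ,A_\circ)$ we have
\begin{equation}\label{conj}
e^\nu h(vA_\circ+\nu,\,wA_\circ)=h_v\,\phi(e^\nu)\,h_w^{-1}.
\end{equation}
{\rm(2)} In both cases $\phi(f)=f$ for all $f\in S^W$.
\end{lem}
{\it Proof.} Extend $\bar D_\alpha$ to $S\rtimes\b$ by $\bar D_\alpha(xg)=\bar D_\alpha(x)g$ for $x\in\b$, $g\in S$. The Leibniz rule persists, with $s_\alpha$ acting on both factors, and the common kernel is $S$. For $\alpha>0$ the rule gives
\begin{equation}\label{fold}
\bar D_\alpha h(\Gamma)=-\sum\pm\, e^{k\alpha}h(\Gamma').
\end{equation}
The sum runs over the steps of $\Gamma$ which cross some $H_{\alpha,k}$, with the sign $+$ for the direction of $\alpha$. The path $\Gamma'$ is obtained by deleting that step and applying $s_{\alpha,k}$ to the rest of the path after it. It is shorter than $\Gamma$ and goes from $A_0$ to $s_{\alpha,k}A_m$. For fixed $k$, the sum of the signs depends only on $A_0$ and $A_m$. By induction on the length, the difference of $h(\Gamma)$ for two paths with the same ends is killed by all $\bar D_\alpha$. Its component in $S$ is zero, so it vanishes. The rest of (1) follows by concatenating translated paths.

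In the multiplicative case, (\ref{fold}) and (\ref{conj}) give, for $g=e^\nu$ and hence for all $g$,
\[ \bar D_\alpha\phi(g)=-h_{s_\alpha}\,\phi\Big(\frac{g-s_\alpha g}{1-e^{-\alpha}}\Big). \]
In the additive case the Leibniz rule gives $\bar D_\alpha\phi(g)=\phi((g-s_\alpha g)/\alpha)$. So for an invariant $f$, the element $\phi(f)$ equals its component in $S$, which is $f$.\qed

\section{Main result}
For $u\in R\otimes T(V)$, let $u(X)$ and $u(b)$ be the results of substituting $X_\alpha$ and $b_\alpha$ for $[\alpha]$.

\begin{thm}
Let $H$ be a cover of $\b$. Let $u_j\in T(V)$ be homogeneous elements whose images $\bar u_j$ form a basis of $H$. Then the $u_j(X)$ form an $R$-basis of $H^q$, and $[\alpha]\mapsto X_\alpha$ induces an isomorphism $H\cong H^q/(q)$.
\end{thm}
{\it Proof.} Put
\[ \rho(u)=\sum\bar u_{(1)}\otimes u_{(2)}(b)\in H\otimes{\rm End}_R(M). \]
By (\ref{cop}) and induction on the degree of $u$, the $(v,w)$ entry of $u(X)$ is obtained by applying $v$ to the $(v,w)$ entry of $\rho(u)$. So $u(X)$ and $\rho(u)$ determine each other. We filter them by the degree in $H$. Since $\rho(u_j)=\bar u_j\otimes\id+(\text{lower terms})$, the $u_j(X)$ are linearly independent.

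Suppose that $\rho(u)$ has degree $k$, with top component $\rho_k$. For a linear form $\psi$ on $H_k$, put $u'=\sum\psi(\bar u_{(1)})u_{(2)}$. Coassociativity gives $\rho(u')=1\otimes c$ with $c=(\psi\otimes\id)\rho_k$. Thus $u'(X)=1\otimes c$, and $c\in R$ by Lemma 2. As $\psi$ is arbitrary, $\rho_k\in H_k\otimes R\cdot\id$. We can therefore lower the degree of $\rho(u)$ by subtracting an $R$-linear combination of the $u_j$ of degree $k$. By induction the $u_j(X)$ span $H^q$.

If $u\in J$ is homogeneous of degree $k$, then $\rho(u)$ has degree less than $k$. So $u(X)$ is a combination of those $u_j(X)$ of degree less than $k$. Since $H^q$ is graded, the coefficients lie in $(q)$. We obtain a homomorphism $H\to H^q/(q)$, which takes a basis to a basis.\qed
\medskip

The operators of \cite{KM2} act on $R\otimes\b$. With the constants $c_\alpha$ of that paper set to $1$, they are given for $\alpha\in\Delta_+$ by
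\[ \widetilde{[\alpha]}=\begin{cases}[\alpha]+q^{\alpha^\vee}\bar D_{s_\alpha}&\text{if } l(s_\alpha)=2\hgt(\alpha^\vee)-1,\\ [\alpha]&\text{otherwise.}\end{cases} \]

\begin{prop}
The map $X_\alpha\mapsto\widetilde{[\alpha]}$ identifies $\b^q$ with the $R$-algebra generated by the $\widetilde{[\alpha]}$.
\end{prop}
{\it Proof.} For $\alpha>0$, the Leibniz rule shows that $\bar D_w[\alpha]-[w\alpha]\bar D_w$ is $\bar D_{ws_\alpha}$ if $l(ws_\alpha)=l(w)-1$, and $0$ otherwise. Also $\bar D_w\bar D_{s_\alpha}$ is $\bar D_{ws_\alpha}$ if the lengths add, and $0$ otherwise. Hence the injective $R$-linear map $\iota(x)=\sum_w\bar D_w(x)\otimes\sigma_w$ satisfies $\iota\,\widetilde{[\alpha]}=X_\alpha\,\iota$. Restriction to its image gives a surjection between the two algebras. The image of $u_j(X)$ sends $1$ to $\bar u_j+(\text{lower terms})$, so this surjection is injective by Theorem 1.\qed
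\medskip

Put $S_q=S[q]$ in the additive case and $S_q=S[[q]]$ in the multiplicative case. Identify $g\in S_q$ with the diagonal matrix ${\rm diag}(w(g))_{w\in W}$. Then $X_\alpha g=s_\alpha(g)X_\alpha$. We denote by $S_q\rtimes H^q$ the algebra of matrices generated by $S_q$ and $H^q$. The top terms of the $(e,e)$ entries show that the $u_j(X)$ form a basis of it over $S_q$. Applying $\epsilon$ to the entries maps it to $H^q$, respectively to $\C[[q]]\otimes_RH^q$.

For each $i$, fix a shortest path from $A_\circ$ to $A_\circ+\varpi_i$, with walls $H_{\gamma_j,k_j}$ as above. All the $\gamma_j$ are positive. Define
\[ \tilde\theta_\lambda=\sum_{\alpha\in\Delta_+}\langle\lambda,\alpha^\vee\rangle X_\alpha,\qquad
L_i=e^{\varpi_i}(1-X_{\gamma_m}e^{k_m\gamma_m})\cdots(1-X_{\gamma_1}e^{k_1\gamma_1}). \]

We need three geometric facts. The rings $QH^*_T(G/B)$ and $QK_T(G/B)$ are free over $S_q$, and we identify their bases of opposite Schubert classes with the $\sigma_w$.
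\smallskip\\
(a) The equivariant quantum Chevalley formula \cite{Mi}. With the sign of the identification $H_T^*({\rm pt})=S$ suitably chosen, the first Chern classes $c_\lambda$ of the $G$-equivariant line bundles satisfy
\[ c_\lambda*\sigma_w=w(\lambda)\sigma_w+\sum_{\alpha\in\Delta_+}\langle\lambda,\alpha^\vee\rangle b_\alpha\sigma_w . \]
(b) The Chevalley formula in $QK_T(G/B)$, due to Lenart, Naito and Sagaki \cite{LNS}. The $G$-equivariant line bundle $\O(-\varpi_i)=e^{\varpi_i}(1-\sigma_{s_i})$ satisfies
\[ \O(-\varpi_i)*\sigma_w=\sum_{1\leq j_1<\cdots<j_r\leq m}(-1)^r\,e^{w\hat s_{j_1}\cdots\hat s_{j_r}(\varpi_i)}\;b_{\gamma_{j_r}}\cdots b_{\gamma_{j_1}}\sigma_w , \]
where $\hat s_j=s_{\gamma_j,k_j}$ and $r\geq0$.
\smallskip\\
(c) The $G$-equivariant quantum ring is a subring of the $T$-equivariant one (see \cite{Ki} and \cite[Section 8]{MNS}). It is a free $S_q^W$-module whose reduction modulo $q$ is $S$. The $T$-equivariant and the non-equivariant rings arise from it by base change along $S^W\to S$ and $\epsilon:S^W\to\C$.
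\smallskip

The $c_\lambda$, respectively the $\O(-\varpi_i)$, generate the $G$-equivariant ring over $S_q^W$. Indeed, this holds modulo $q$, and one applies Nakayama's lemma in its graded or complete form. In the multiplicative case no inverses are needed, because $e^{\varpi_i}$ is a root of a monic polynomial over $S^W$ with constant term $\pm1$.

\begin{thm}
{\rm(1)} The subalgebra of $S_q\rtimes\b^q$ generated by $S_q^W$ and the elements $\lambda+\tilde\theta_\lambda$ is isomorphic to $QH_G^*(G/B)$. The subalgebra of $\b^q$ generated over $R$ by the $\tilde\theta_\lambda$ is isomorphic to $QH^*(G/B)$.\\
{\rm(2)} In the multiplicative case, the subalgebra of $S_q\rtimes\b^q$ generated by $S_q^W$ and the $L_i$ is isomorphic to $QK_G(G/B)$. The subalgebra of $\C[[q]]\otimes_R\b^q$ generated over $\C[[q]]$ by the products $\epsilon(L_i)=(1-X_{\gamma_m})\cdots(1-X_{\gamma_1})$ is isomorphic to $QK(G/B)$.
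\end{thm}
{\it Proof.} For an element $a$ of the $G$-equivariant quantum ring, let $C(a)$ be the matrix of multiplication by $a$ in the Schubert basis of the $T$-equivariant ring. Put
\[ \Phi(a)={\bf h}\;\phi(C(a))\;{\bf h}^{-1}. \]
Here $\phi$ is applied to each coefficient in $q$ of each entry. We take ${\bf h}=1$ in the additive case and ${\bf h}={\rm diag}(h_w)$ in the multiplicative case. Since $\phi$ is an injective homomorphism, so is $\Phi$. By Lemma 3 (2), $\Phi(f)=f$ for $f\in S_q^W$.

In the additive case, the diagonal entries of $\lambda+\tilde\theta_\lambda$ are $w\lambda+\theta_{w\lambda}=\phi(w\lambda)$. So (a) gives $\Phi(c_\lambda)=\lambda+\tilde\theta_\lambda$.

We now show that $\Phi(\O(-\varpi_i))=L_i$. In the column $u\in W$, the factor $1-X_\gamma e^{k\gamma}$ has the diagonal entry $1-[u\gamma]e^{ku\gamma}$ and the off-diagonal part $-e^{ku\gamma}b_\gamma$. Expand the column $w$ of $L_i$ according to the set $j_1<\cdots<j_r$ of factors in which the off-diagonal part is chosen. These choices contribute $(-1)^rb_{\gamma_{j_r}}\cdots b_{\gamma_{j_1}}\sigma_w$.

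After $j$ factors, let $\hat u$ be the product of $w$ and the reflections $\hat s_{j_1},\hat s_{j_2},\ldots$ met so far, and write $\hat u(\lambda)=u\lambda+\nu$. We claim that the remaining contribution of these factors is $e^\nu h(\hat uA_j,wA_\circ)$. Write $(\gamma,k)=(\gamma_j,k_j)$, and let $\hat u$, $u$, $\nu$ refer to the stage $j-1$. For a diagonal choice we have
\[ (1-[u\gamma]e^{ku\gamma})\,e^\nu=e^\nu\,h(\hat uA_j,\hat uA_{j-1}). \]
For an off-diagonal choice, $\hat u$ is replaced by $\hat u\hat s_j$ and $\nu$ by $\nu+ku\gamma$, while $\hat u\hat s_jA_j=\hat uA_{j-1}$. The claim follows by induction.

At the end, the factor $e^{\varpi_i}$ contributes $e^{u\varpi_i}$. With $\nu'=\hat u(\varpi_i)$, the total is
\[ e^{\nu'}h(uA_\circ+\nu',wA_\circ)=h_u\,\phi(e^{\nu'})\,h_w^{-1} \]
by (\ref{conj}). Comparison with (b) gives $\Phi(\O(-\varpi_i))=L_i$. This proves both equivariant statements.

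The homomorphism $\epsilon\Phi$ kills the augmentation ideal of $S^W$, so by (c) it factors through the non-equivariant ring. Applying the counit of $\b$ to the entries turns it into the regular representation of that ring. Hence it is injective on that ring.\qed
\medskip\\
{\bf Remark.} The ring $S_q$ is free over the central subring $S_q^W$. So by (c), the algebra $S_q\otimes_{S_q^W}(S_q\rtimes\b^q)$ contains $QH_T^*(G/B)$, respectively $QK_T(G/B)$.
\medskip\\
{\bf Example.} For $G=SL_2$ we have $\b^q=R[X]/(X^2-q)$ and $L=e^\varpi(1-Xe^{2\varpi})$. The rule $Xe^\varpi=e^{-\varpi}X$ gives
\[ L^2-(e^\varpi+e^{-\varpi})L+1=q, \]
which is the defining relation of the equivariant quantum $K$-ring of ${\bf P}^1$.

\section{Bracket algebras}
The bracket algebra $BE(W)$ of \cite[Definition 2.1]{KM1} is the quotient of $T(V)$ by relations attached to the subsystems of rank two. In the simply-laced case these are
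\begin{gather}
[\alpha]^2=0,\qquad[\alpha][\beta]=[\beta][\alpha]\quad(\alpha\perp\beta),\label{rel1}\\
[\alpha][\beta]=[\beta][\alpha+\beta]+[\alpha+\beta][\alpha]\quad(\alpha,\beta\text{ a base of a subsystem of type }A_2).\label{rel2}
\end{gather}
In types $B_n$, $C_n$ and $F_4$ the relations have degree two or four. In all these cases they belong to $I$, and (\ref{rel1}), (\ref{rel2}) hold in $\b$ for every type; see \cite{Ba} and \cite[Section 1]{LM}. The $R$-algebra $qBE(W)$ of \cite[Definition 6.1]{KM1} is obtained by imposing $[\alpha]^2=q^{\alpha^\vee}$ for simple $\alpha$ and omitting some of the relations of degree four. Setting $q=0$ maps it onto $BE(W)$.

We first consider a simply-laced $\Delta$, possibly reducible. The relations of $H=BE(W)$ are primitive, so $H$ is a cover. The $\theta_\lambda$ commute in $H$ by \cite[Theorem 4.1]{KM1}. The dimension count below is a special case of Scott's lemma \cite{Sc}; see \cite{Zh} for a similar count in type $A$.

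\begin{lem}
Let $\Delta$ be simply-laced of rank $n$. Assume that for each subsystem $\Delta\cap U$, with $U\subset\h^*$ a proper subspace, the map $\phi$ fixes all invariant polynomials. Then $\phi(f)-f\in S\otimes H_{\geq2n}$ for $f\in S^W$.
\end{lem}
{\it Proof.} Let $N\in S\otimes H_k$ be the nonzero component of $\phi(f)-f$ with the smallest $k$. Since $\phi(f)-f$ commutes with $\lambda+\theta_\lambda$, the element $N$ commutes with $\lambda$. Hence it has $W$-degree $e$.

In each defining relation, all monomials involve roots spanning the same subspace. So $H$ is the direct sum of its parts indexed by such subspaces. Killing the $[\alpha]$ with $\alpha\notin U$ retracts $H$ onto the bracket algebra of $\Delta\cap U$, compatibly with $\phi$. By the assumption, $N$ is a combination of words $[\beta_1]\cdots[\beta_k]$ whose roots span $\h^*$ and satisfy $s_{\beta_1}\cdots s_{\beta_k}=e$.

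For such a word, the roots $\beta_j'=s_{\beta_1}\cdots s_{\beta_{j-1}}\beta_j$ also span $\h^*$, and
\[ \sum_j\langle\lambda,\beta_j^\vee\rangle\beta_j'=\lambda-s_{\beta_1}\cdots s_{\beta_k}\lambda=0 \]
for all $\lambda$. Thus the $\beta_j'$ satisfy $n$ independent linear relations, and $k\geq2n$.\qed

\begin{thm}
Let $G$ be simply-laced.\\
{\rm(1)} The algebra $qBE(W)$ is isomorphic to $BE(W)^q$. In particular, it is a flat deformation of $BE(W)$.\\
{\rm(2)} Its Dunkl elements generate $QH^*(G/B)$, with $\sigma_{s_i}$ corresponding to $\tilde\theta_{\varpi_i}$, if and only if $\mu(f)=0$ in $BE(W)$ for all $f\in S^W$ without constant term.\\
{\rm(3)} This condition holds for $A_n$ and $D_n$. For $E_6$ it holds if and only if $\mu$ kills a fundamental invariant of degree $12$.
\end{thm}
{\it Proof.} (1) A defining relation $r$ of $BE(W)$ is primitive, so $r(X)=1\otimes r(b)$. This is a scalar by Lemma 2. Evaluating on $\sigma_e$, we find that it is $q^{\alpha^\vee}$ for $r=[\alpha]^2$ with $\alpha$ simple, and $0$ in the other cases. So $qBE(W)$ maps onto $BE(W)^q$. The graded $R$-module $qBE(W)$ is spanned by the $u_j$, because its reduction modulo $q$ is $BE(W)$. By Theorem 1 the map is bijective.

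(2) Necessity follows by reduction modulo $q$. For the converse, define $\Phi$ as in the proof of Theorem 2, with $BE(W)$ in place of $\b$. Then $\epsilon\Phi(c_\lambda)=\tilde\theta_\lambda$, and $\epsilon\Phi(f)$ is the scalar matrix $\mu(f)$ for $f\in S^W$. The last paragraph of that proof applies.

(3) Suppose that all components of $\Delta$ have type $A$ or $D$. For $A_1$ we have $H_2=0$, so $\phi$ fixes the invariants. Otherwise the fundamental invariants have degree less than $2n$, and $\phi$ fixes them by Lemma 4 and induction on $n$. For $E_6$, Lemma 4 then applies to all the fundamental invariants of degree less than $12$.\qed
\medskip

Now let $\Delta$ be of type $B_n$ or $C_n$. We construct linear forms on $T(V)$ which vanish on all consequences of relations of smaller degree. The idea is borrowed from the quantum Frobenius map \cite{Lu}, in which divided powers generate a Lie algebra.

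Let $F$ be the graded dual of $T(V)$, with the product $(\psi\psi')(u)=\sum\psi(u_{(1)})\psi'(u_{(2)})$. Put $(\partial_\tau\psi)(u)=\psi([\tau]u)$ and $(\partial'_\tau\psi)(u)=\psi(u[\tau])$ for $\tau\in\Delta$. By (\ref{cop}) and its analog for $u[\tau]$,
\[ \partial_\tau(\psi\psi')=(\partial_\tau\psi)\psi'+s_\tau(\psi)\,\partial_\tau\psi',\qquad
\partial'_\tau(\psi\psi')=(\partial'_\tau\psi)\psi'+\psi\,\partial'_\tau\psi', \]
where the second formula requires $\psi'$ to be supported in $W$-degree $e$. Define $y_\alpha\in V^*$ by $y_\alpha([\beta])=\delta_{\alpha,\beta}$. By the definition of $I$, the $y_\alpha$ generate the subalgebra $I^\perp$. The map $[\alpha]\mapsto y_\alpha$ carries $\bar D_\tau$ to $\partial_\tau$ and identifies $\b$ with $I^\perp$.

For a $W$-orbit $O$ of roots, let $\eta_O\in F$ be the form of degree two with $\eta_O([\alpha][\beta])=\delta_{\alpha,\beta}$ for $\alpha\in O$, and $\eta_O([\alpha][\beta])=0$ for $\alpha\notin O$.

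\begin{lem}
Every element $\psi$ of the Lie algebra generated by the $\eta_O$ under commutators vanishes on $VI+IV$.
\end{lem}
{\it Proof.} We first show that $[\eta_O,y_\gamma]\in I^\perp$. Put $\kappa_\tau=y_\tau y_\gamma-y_{s_\tau\gamma}y_\tau$. Then $\partial_\tau[\eta_O,y_\gamma]$ is $\kappa_\tau$ for $\tau\in O$, and $0$ for $\tau\notin O$. By (\ref{rel1}), $\kappa_\tau=0$ if $s_\tau$ commutes with $s_\gamma$.

Let $\alpha\in O$ be such that $s_\alpha$ does not commute with $s_\gamma$. Put $\beta=s_\alpha\gamma$ and $Y_\alpha=-y_\alpha y_\beta y_\alpha$. Then
\[ \partial_\alpha Y_\alpha=\kappa_\alpha,\qquad\partial_\beta Y_\alpha=-y_{s_\beta\alpha}y_\alpha , \]
and $\partial_\tau Y_\alpha=0$ for $\tau\neq\pm\alpha,\pm\beta$. To the plane spanned by $\alpha$ and $\gamma$ we attach an element $Y\in I^\perp$.

If the plane has type $A_2$, choose the sign of $\alpha$ so that $\gamma=\alpha+\beta$, and put $Y=Y_\alpha$. Here $\beta\in O$, and $\partial_\beta Y=-y_\gamma y_\alpha=\kappa_\beta$ by (\ref{rel2}).

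If the plane has type $B_2$, put $\alpha'=s_\beta\alpha$ and $Y=Y_\alpha+Y_{\alpha'}$. Here $\beta\perp\gamma$, $\alpha'\perp\alpha$ and $s_{\alpha'}\gamma=-\beta$. So $\partial_\beta Y=-y_{\alpha'}y_\alpha+y_\alpha y_{\alpha'}=0$.

The sum of the elements $Y$ over all such planes has the same images under the $\partial_\tau$ as $[\eta_O,y_\gamma]$. Hence the two are equal, and $[\eta_O,I^\perp]\subset I^\perp$.

Consider the $W$-invariant $\psi\in F$ which are supported in $W$-degree $e$ and satisfy
\[ \partial_\tau\psi\in I^\perp,\qquad\partial_\tau'\psi\in I^\perp\quad(\tau\in\Delta),\qquad[\psi,I^\perp]\subset I^\perp . \]
The $\eta_O$ are among them. On products of such elements, $\partial_\tau$ and $\partial'_\tau$ obey the ordinary Leibniz rule. So these elements are closed under commutators. The first two conditions say that $\psi$ vanishes on $VI+IV$.\qed
\medskip

Choose an orthonormal basis $p_1,\ldots,p_n$ of $\h^*$ in which the two orbits of roots are $O=\{\pm p_i\pm p_j\}$ and $O'=\{\pm cp_i\}$, with $c=1$ or $2$. Write $\theta_i=\theta_{p_i}$. Let $\b_{<d}$ denote the quotient of $T(V)$ by the ideal generated by all elements of $I$ of degree less than $d$. It is a cover of $\b$.

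\begin{thm}
In types $B_n$ and $C_n$ with $n\geq2$, the element $\theta_1^2\cdots\theta_n^2$ is not nilpotent in $\b_{<2n}$. In type $F_4$, the image under $\mu$ of an invariant of degree $6$ is not nilpotent in $\b_{<6}$.
\end{thm}
{\it Proof.} Consider first $B_n$ and $C_n$. The form
\[ \psi=({\rm ad}\,\eta_O)^{n-1}\eta_{O'} \]
has degree $2n$. By Lemma 5 it is a form on $\b_{<2n}$, and so are its powers.

To evaluate them, let $\hat H$ be the cover defined by the elements of $I$ of degree two whose $W$-degree is different from $e$. The forms $\eta_O$, $\eta_{O'}$ are defined on $\hat H$. The $\theta_\lambda$ commute in $\hat H$, since their commutators in $T(V)$ have no component of $W$-degree $e$.

For a form $\chi$ on $\hat H$ and $g\in S$, put $\chi\cdot g=(\id\otimes\chi)\phi(g)\in S$. We have $\triangle\mu(g)=(\mu\otimes\id)\phi(g)$, because both sides are multiplicative in $g$ and agree on $\h^*$. By iteration,
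\begin{equation}\label{eval}
(\chi_1\cdots\chi_k)(\mu(g))=\epsilon\big(\chi_1\cdot(\cdots(\chi_k\cdot g))\big).
\end{equation}

Let $f\in S^W$ and $\alpha\in\Delta_+$. To find the coefficient of $[\alpha]^2$ in $\phi(f)$, we may kill the other generators. Then $\phi$ fixes $\alpha^\perp$, and $\phi(\alpha^2)=(\alpha+2[\alpha])^2=\alpha^2+4[\alpha]^2$. Since $f$ is a polynomial in $\alpha^2$ and $\alpha^\perp$, the coefficient is $4\,\partial f/\partial(\alpha^2)$. Sum over the positive roots of each orbit, and put $z_i=p_i^2$. We find that $\eta_O$ and $\eta_{O'}$ act on $S^W$ by the derivations
\[ N=4\sum_{i<j}\frac{z_i\partial_{z_i}-z_j\partial_{z_j}}{z_i-z_j},\qquad N'=\frac4{c^2}\sum_i\partial_{z_i}. \]
On the elementary symmetric polynomials $e_k$ in $z_1,\ldots,z_n$ they give
\[ Ne_k=4\binom{n-k+1}2e_{k-1},\qquad N'e_k=\frac4{c^2}(n-k+1)e_{k-1}. \]
In particular $Ne_n=0$. So the derivation $K=({\rm ad}\,N)^{n-1}N'$ satisfies
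\[ Ke_n=N^{n-1}N'e_n=\frac{4^n}{c^2}\prod_{j=2}^n\binom j2\neq0 . \]
By (\ref{eval}), $\psi^k(\mu(e_n)^k)=k!\,(Ke_n)^k\neq0$ for every $k$. This proves the first statement.

In type $F_4$, the long roots are $\pm p_i\pm p_j$ with $i<j\leq4$. The roots in the span of $p_1,p_2,p_3$ form a system of type $B_3$. Killing all other generators is a morphism of braided vector spaces, so it maps $\b_{<6}$ onto the corresponding algebra of type $B_3$. It sends $\theta_i$ to $\theta_i$ for $i\leq3$, and $\theta_4$ to $0$. The sum $f$ of the sixth powers of the positive long roots is the invariant
\[ f=30\Big(\sum z_i\Big)\Big(\sum z_i^2\Big)-24\sum z_i^3 . \]
At $z_4=0$ it is congruent to $-72e_3$ modulo $e_1$. Since $\mu(e_1)=0$ is a relation of degree two in $\b$, the element $\mu(f)$ maps to $-72\,\theta_1^2\theta_2^2\theta_3^2$, which is not nilpotent.\qed

\begin{cor}
In types $B_n$, $C_n$ $(n\geq3)$ and $F_4$, the Dunkl elements generate an infinite dimensional subalgebra of $BE(W)$. The $R$-subalgebra of $qBE(W)$ which they generate is not a finite $R$-module, so it is not isomorphic to $QH^*(G/B)$.
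\end{cor}
{\it Proof.} The relations of $BE(W)$ lie in $I$ and have degree at most four. So $BE(W)$ maps onto the algebra of Theorem 4, where a polynomial in the Dunkl elements has nonzero powers in infinitely many degrees. Finally, setting $q=0$ maps $qBE(W)$ onto $BE(W)$.\qed
\medskip\\
{\bf Remark.} Theorem 4 shows that $\b$ needs a defining relation of degree $2n$ in type $B_n$. For $n=3$ this agrees with the extra relations of degree six reported in \cite{KM3}. It also shows that no set of relations from $I$ of degree bounded independently of $n$ can repair the bracket algebra of type $B_n$. The argument needs two orbits of roots, so it says nothing about $E_6$, $E_7$, $E_8$. For these types, Theorem 3 only reduces the quantum problem to the classical one, and the case of $E_6$ to a single identity. We have not examined $G_2$ or the noncrystallographic groups in this section.

\end{document}
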